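\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{P\'olya's inequality for the clamped elastic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet eigenvalues of the operator of linear elasticity
$-\mu\Delta-(\lambda+\mu)\nabla\Div$ on a ball $B_R\subset\mathbb R^3$ satisfy
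the strict P\'olya inequality
\[
N_{B_R}(\Lambda)<\frac{|B_R|}{6\pi^2}
\left(\frac{2}{\mu^{3/2}}+\frac1{(\lambda+2\mu)^{3/2}}\right)\Lambda^{3/2},
\qquad \Lambda>0,
\]
whenever $\mu>0$ and $\lambda+\mu\ge0$. This range contains every stable
isotropic material. Thus the asymptotic mode count that Debye found for this
problem in 1912 is an upper bound at every frequency. We also obtain an explicit
remainder of the order of the boundary term. The coupled pressure and shear modes
are counted by means of a Jacobi matrix on a tree with two infinite branches.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded nonempty open set of volume
$|\Omega|$, filled by a homogeneous isotropic elastic material of unit density
with Lam\'e constants $\lambda$ and $\mu$. If the boundary is clamped, the
vibrations of the body are described by
\begin{equation}\label{eq:lame}
\begin{cases}
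-\mu\Delta u-(\lambda+\mu)\nabla\Div u=\Lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $u:\Omega\to\mathbb R^3$. Throughout the paper we assume that
\begin{equation}\label{eq:range}
\mu>0,\qquad \lambda+\mu\ge0 .
\end{equation}
These conditions are weaker than the conditions $\mu>0$, $3\lambda+2\mu>0$ for
positivity of the strain energy. In particular, all Poisson ratios in $(-1,1/2)$
are allowed. We list the eigenvalues of \eqref{eq:lame} with multiplicity as
$0<\Lambda_1(\Omega)\le\Lambda_2(\Omega)\le\cdots$ and put
\[
N_\Omega(\Lambda)=\#\{k:\Lambda_k(\Omega)\le\Lambda\}.
\]

In his theory of specific heats, Debye \cite{Debye} solved \eqref{eq:lame} in a
ball and arrived at the formula
\begin{equation}\label{eq:weyl}
N_\Omega(\Lambda)\sim C_{\lambda,\mu}|\Omega|\Lambda^{3/2}\quad(\Lambda\to\infty),
\qquad
C_{\lambda,\mu}=\frac1{6\pi^2}
\left(\frac2{\mu^{3/2}}+\frac1{(\lambda+2\mu)^{3/2}}\right).
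\end{equation}
Weyl \cite{Weyl} proved it for bodies of general shape. For the Dirichlet
Laplacian, P\'olya conjectured that the counting function never exceeds its
leading asymptotic term, and he proved this for tiling domains
\cite{Polya54,Polya61}. The corresponding problem in elasticity is to decide
whether
\begin{equation}\label{eq:polya}
N_\Omega(\Lambda)\le C_{\lambda,\mu}|\Omega|\Lambda^{3/2}
\qquad\text{for all }\Lambda>0 .
\end{equation}

P\'olya's tiling argument applies to \eqref{eq:lame} without change. For general
domains, Levine and Protter \cite{LP} obtained lower bounds for elastic
eigenvalues in the spirit of the inequalities of Berezin \cite{Berezin} and
Li and Yau \cite{LiYau}. Such bounds lose a constant factor when compared with
\eqref{eq:polya}. The second term in \eqref{eq:weyl} is known under a dynamical
hypothesis; see Capoferri, Friedlander, Levitin and Vassiliev \cite{CFLV}. It
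gives information only beyond an unspecified frequency.

For the scalar Laplacian much more is known. Filonov, Levitin, Polterovich and
Sher \cite{FLPS} proved the Dirichlet conjecture for balls, and Li treated Neumann
balls \cite{LiBalls} and Dirichlet spherical shells \cite{LiShells}. Freitas and
Salavessa \cite{FS} studied geodesic balls in spheres. Tang and Wang \cite{TW}
proved the Dirichlet conjecture for all bounded simply connected planar domains.
None of these results gives \eqref{eq:polya}, except in the decoupled case
$\lambda+\mu=0$. Indeed, comparison with the vector Laplacian replaces
$\lambda+2\mu$ by $\mu$ in $C_{\lambda,\mu}$, which costs a factor of up to $3/2$.
To our knowledge, \eqref{eq:polya} has remained open for the ball, the body for
which \eqref{eq:weyl} was first derived.

Our main result settles this case.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. For every ball $B_R\subset\mathbb R^3$ and every
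$\Lambda>0$,
\begin{equation}\label{eq:main}
N_{B_R}(\Lambda)<C_{\lambda,\mu}|B_R|\Lambda^{3/2}
-\frac1{10}\left(R\sqrt{\Lambda/\mu}-10\right)_+^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:main-eig}
\Lambda_k(B_R)>\left(\frac{k}{C_{\lambda,\mu}|B_R|}\right)^{2/3},\qquad k\ge1 .
\end{equation}
For each pair $(\lambda,\mu)$ the constant $C_{\lambda,\mu}$ is optimal.
\end{theorem}

Corollary~\ref{cor:tiles} extends the strict inequality to disjoint unions of
balls and to domains that tile a ball. Corollary~\ref{cor:debye} shows that
Debye's $T^3$ law bounds the heat capacity of the clamped ball at every
temperature. We do not prove \eqref{eq:polya} for general domains, and we do not
treat the traction-free boundary condition.

\begin{remark}
The scalar result does not carry over to every vector problem. The lowest Maxwell
eigenfrequency of the perfectly conducting unit ball is $x=2.7437\ldots$, the
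first positive zero of $(\sqrt x J_{3/2}(x))'$. It has multiplicity three, whereas
the Weyl term $4x^3/(9\pi)$ is less than $2.93$.
\end{remark}

Let us describe the proof. The toroidal modes of the ball are pure shear waves,
and their frequencies are zeros of Bessel functions. They can be counted by a
phase estimate, as in \cite{FLPS}. The difficulty lies in the spheroidal modes, in
which the boundary condition couples two waves of different speeds. For these we
fix the frequency and regard the angular order as the spectral parameter. The
relevant orders turn out to be eigenvalues of a rank-one perturbation of a Jacobi
matrix on a tree. This Jacobi matrix is a compression of an explicitly
diagonalizable operator, so a trace inequality of Berezin type produces the
correct volume term for both wave speeds. The error is linear in the frequency,
and it is absorbed by the toroidal modes, whose deficit is quadratic.

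The zeros of $J_\nu(x)$ as a function of $\nu$ were recently used to count the
Dirichlet eigenvalues of the disk by Baur \cite{Baur} and in \cite{BB}. They are
the eigenvalues of the Jacobi matrix on a half-line given by the Bessel
recurrence, and our tree is a two-speed version of that matrix. For the toroidal
modes we sum over radial levels and use convexity, as Freitas and Salavessa do in
\cite{FS}.

Section~\ref{sec:prelim} contains the separation of variables and the facts about
Bessel functions that we need. Section~\ref{sec:ball} treats the spheroidal and
the toroidal modes in turn and then proves Theorem~\ref{thm:main} and its
corollaries.

\section{Notation and preliminaries}\label{sec:prelim}

All function and sequence spaces are real, and $x_+=\max\{x,0\}$. By scaling we
take $R=1$ and write $B=B_1$. For a fixed $\Lambda>0$ we set
\[
s=\sqrt{\frac\Lambda\mu},\qquad p=\sqrt{\frac\Lambda{\lambda+2\mu}},\qquad
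W(x)=\frac{2x^3}{9\pi}.
\]
Then $0<p\le s$ by \eqref{eq:range}, and
\begin{equation}\label{eq:weyl-ball}
C_{\lambda,\mu}|B|\Lambda^{3/2}=2W(s)+W(p).
\end{equation}
We denote by $n_\nu(x)$ the number of zeros of the Bessel function $J_\nu$ in
$(0,x]$.

\subsection{Separation of variables}

Problem \eqref{eq:lame} is associated with the quadratic form
\begin{equation}\label{eq:form}
Q[u]=\int_B\bigl(\mu|\nabla u|^2+(\lambda+\mu)(\Div u)^2\bigr)
=\int_B\bigl((\lambda+2\mu)(\Div u)^2+\mu|\curl u|^2\bigr)
\end{equation}
on $H^1_0(B;\mathbb R^3)$. Let $\mathcal V$ be the space of locally absolutely
continuous functions $f$ on $(0,1]$ with $f(1)=0$ and $f',f/r\in L^2(r\dd r)$.
Such functions tend to zero at the origin. Hence, for $\kappa>0$ and
$f\in\mathcal V$,
\[
t_\kappa[f]:=\int_0^1\Bigl(f'^2+\frac{\kappa^2}{r^2}f^2\Bigr)r\dd r
=\int_0^1\Bigl(f'\pm\frac\kappa rf\Bigr)^2r\dd r .
\]
The eigenvalues of $t_\kappa$ in $L^2(r\dd r)$ are the squares of the positive
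zeros of $J_\kappa$.

Write points of $B$ as $r\omega$ with $\omega\in\mathbb S^2$, and let $\nabla_S$
be the gradient on $\mathbb S^2$. For a normalized spherical harmonic $Y$ of
degree $\ell\ge1$, put
\[
Y^-=\frac{\ell Y\omega+\nabla_SY}{\sqrt{\ell(2\ell+1)}},\qquad
Y^+=\frac{-(\ell+1)Y\omega+\nabla_SY}{\sqrt{(\ell+1)(2\ell+1)}},\qquad
Y^0=\frac{\omega\times\nabla_SY}{\sqrt{\ell(\ell+1)}} .
\]
As $Y$ runs through an orthonormal basis, these fields and a multiple of $\omega$
form an orthonormal basis of $L^2(\mathbb S^2;\mathbb R^3)$; see
\cite[Section~5.9]{Edmonds}. For $u=a(r)Y\omega+b(r)\nabla_SY$ one has
\begin{equation}\label{eq:divcurl}
\Div u=\Bigl(a'+\frac{2a-\ell(\ell+1)b}{r}\Bigr)Y,\qquad
\curl u=\Bigl(b'+\frac{b-a}r\Bigr)\,\omega\times\nabla_SY .
\end{equation}
The form $Q$ is the orthogonal sum of its restrictions to the following three
types of fields, where $\nu=\ell+1/2$.

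\emph{Radial fields} $u=r^{-1/2}f\omega/\sqrt{4\pi}$ are curl free, and
$Q[u]=(\lambda+2\mu)t_{3/2}[f]$. They contribute $n_{3/2}(p)$ to $N_B(\Lambda)$.

\emph{Toroidal fields} $u=r^{-1/2}fY^0$ are divergence free, and
$Q[u]=\mu t_\nu[f]$. They contribute
\[
N_{\mathrm{tor}}(s)=\sum_{\ell\ge1}(2\ell+1)\,n_{\ell+1/2}(s).
\]

\emph{Spheroidal fields} are those of the form $u=r^{-1/2}(fY^-+gY^+)$. By
\eqref{eq:divcurl}, $Q[u]$ equals
\begin{equation}\label{eq:qnu}
q_\nu[f,g]=\int_0^1\bigl((\lambda+2\mu)(\alpha F-\beta G)^2
+\mu(\beta F+\alpha G)^2\bigr)r\dd r,
\end{equation}
where
\[
F=f'-\frac{\nu-1}rf,\quad G=g'+\frac{\nu+1}rg,\quad
\alpha=\sqrt{\frac{\nu-1/2}{2\nu}},\quad\beta=\sqrt{\frac{\nu+1/2}{2\nu}} .
\]
We use \eqref{eq:qnu} to define $q_\nu$ on $\mathcal V\times\mathcal V$ for every
real $\nu\ge3/2$. Since $\alpha^2+\beta^2=1$,
\begin{equation}\label{eq:sandwich}
\mu\bigl(t_{\nu-1}[f]+t_{\nu+1}[g]\bigr)\le q_\nu[f,g]
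\le(\lambda+2\mu)\bigl(t_{\nu-1}[f]+t_{\nu+1}[g]\bigr).
\end{equation}
Thus $q_\nu$ is closed in $L^2(r\dd r)^2$ and has discrete spectrum
$E_1(\nu)\le E_2(\nu)\le\cdots$. Its domain does not depend on $\nu$, and its
coefficients are continuous in $\nu$. By the min--max principle each $E_k$ is
continuous, $E_k(\nu)\ge\mu(\nu-1)^2$, and $E_k(\nu)\to\infty$ as $k\to\infty$
uniformly in $\nu\ge3/2$. We conclude that
\begin{equation}\label{eq:decomp}
N_B(\Lambda)=N_{\mathrm{tor}}(s)+n_{3/2}(p)+N_{\mathrm{sph}},\qquad
N_{\mathrm{sph}}=\sum_{\ell\ge1}(2\ell+1)\,\#\{k:E_k(\ell+\tfrac12)\le\Lambda\}.
\end{equation}

\begin{lemma}\label{lem:eigenfunctions}
Let $\nu\ge3/2$. Every eigenfunction of $q_\nu$ with eigenvalue $\Lambda$ has the
form
\begin{equation}\label{eq:fg}
f=a\alpha J_{\nu-1}(pr)+b\beta J_{\nu-1}(sr),\qquad
g=a\beta J_{\nu+1}(pr)-b\alpha J_{\nu+1}(sr)
\end{equation}
with constants $a$ and $b$.
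\end{lemma}

\begin{proof}
Put $D=\alpha F-\beta G$ and $C=\beta F+\alpha G$. The Euler--Lagrange equations
are
\begin{equation}\label{eq:EL}
\begin{aligned}
\Lambda f&=-\Bigl(\partial_r+\frac\nu r\Bigr)\bigl(\alpha(\lambda+2\mu)D+\beta\mu C\bigr),\\
\Lambda g&=-\Bigl(\partial_r-\frac\nu r\Bigr)\bigl(-\beta(\lambda+2\mu)D+\alpha\mu C\bigr).
\end{aligned}
\end{equation}
Apply $\partial_r-(\nu-1)/r$ to the first equation and $\partial_r+(\nu+1)/r$ to
the second. In both cases the product of the two first order operators is
$\mathcal B=\partial_r^2+r^{-1}\partial_r-\nu^2r^{-2}$. It follows that
$-\mathcal BD=p^2D$ and $-\mathcal BC=s^2C$. Since $D,C\in L^2(r\dd r)$ and
$\nu>1$, we have $D=-apJ_\nu(pr)$ and $C=-bsJ_\nu(sr)$ for some $a,b$. Inserting
this into \eqref{eq:EL} and using
$(\partial_r\pm\nu/r)J_\nu(xr)=\pm xJ_{\nu\mp1}(xr)$ gives \eqref{eq:fg}.
\end{proof}

\subsection{Bessel functions}

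We use the recurrences
\begin{equation}\label{eq:rec}
2\kappa J_\kappa(x)=x\bigl(J_{\kappa-1}(x)+J_{\kappa+1}(x)\bigr),\qquad
2J_\kappa'=J_{\kappa-1}-J_{\kappa+1},
\end{equation}
and the following consequences of Neumann's addition theorem:
\begin{equation}\label{eq:addition}
\sum_{k\in\mathbb Z}J_k(x)^2\cos kt=J_0\Bigl(2x\sin\frac t2\Bigr),\qquad
\sum_{k\in\mathbb Z}k^2J_k(x)^2=\frac{x^2}2 .
\end{equation}
We also need
\begin{equation}\label{eq:mellin}
\int_0^\infty\frac{1-J_0(t)}{t^2}\dd t=1,\qquad
\int_0^\infty\frac{t^2/4-1+J_0(t)}{t^4}\dd t=\frac19 .
\end{equation}
These follow by analytic continuation in $\gamma$ from the formula
$\int_0^\infty t^\gamma J_0(t)\dd t
=2^\gamma\Gamma(\frac{1+\gamma}2)/\Gamma(\frac{1-\gamma}2)$. For fixed $x$ and
$\nu$, the sequence $J_{\nu+n}(x)$ decays faster than any exponential as
$n\to+\infty$. All of this can be found in \cite[Chapter~10]{DLMF}.

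For $0\le\nu\le x$ let
\[
\Theta_x(\nu)=\frac1\pi\int_\nu^x\arccos\frac tx\dd t
=\frac1\pi\Bigl(\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x\Bigr),
\]
and let $\Theta_x(\nu)=0$ for $\nu>x$. The next result is the phase estimate for
Bessel functions.

\begin{proposition}[{\cite[Proposition~3.1]{FLPS}}]\label{prop:phase}
For all $\nu\ge0$ and $x>0$, we have $n_\nu(x)\le\lfloor\Theta_x(\nu)+1/4\rfloor$.
\end{proposition}

At low frequencies we use the complete list of the zeros of the functions
$J_{\ell+1/2}$, $\ell=0,1,2,\dots$, in the interval $(0,10]$. It is taken from
\cite[Table~10.6]{AS} and truncated to three decimals:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccc}
\text{zero}&\pi&4.493&5.763&2\pi&6.987&7.725&8.182&9.095&9.355&3\pi\\ \hline
\ell&0&1&2&0&3&1&4&2&5&0
\end{array}
\end{equation}

\subsection{The bilateral Jacobi matrix}

Let $(e_n)$ be the standard basis of $\ell^2(\mathbb Z)$. For $x>0$ define a
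self-adjoint operator by
\[
L_xe_n=-ne_n+\frac x2(e_{n-1}+e_{n+1}).
\]
By \eqref{eq:rec}, for each $m\in\mathbb Z$ the sequence $(J_{m+n}(x))_n$ is an
eigenvector of $L_x$ with eigenvalue $m$. Its entries are the Fourier coefficients
of $e^{-\mathrm im\theta}e^{\mathrm ix\sin\theta}$, so these eigenvectors form an
orthonormal basis. Therefore
\begin{equation}\label{eq:Bn}
B_n(x):=\bigl\|(L_x+\tfrac12)_+e_n\bigr\|^2
=\sum_{k\ge n}\bigl(k-n+\tfrac12\bigr)^2J_k(x)^2 .
\end{equation}

\begin{lemma}\label{lem:sums}
The function $B_1$ is nondecreasing on $(0,\infty)$. Moreover, for $x>0$,
\begin{equation}\label{eq:T}
T(x):=\sum_{n\ge1}B_n(x)+\frac{B_0(x)-B_1(x)}2\le W(x)+\frac x\pi+\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $(J_k^2)'=\frac x{2k}(J_{k-1}^2-J_{k+1}^2)$ for $k\ge1$. Put
$c_k=(k-\frac12)^2/k$ for $k\ge1$ and $c_0=c_{-1}=0$. This sequence is
nondecreasing, so
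\[
B_1'(x)=\frac x2\sum_{k\ge0}(c_{k+1}-c_{k-1})J_k(x)^2\ge0 .
\]

Let $M_j=\sum_{k\ge1}k^jJ_k(x)^2$. From \eqref{eq:Bn},
\begin{equation}\label{eq:TM}
T(x)=U+M_1+\frac{J_0(x)^2}8,\qquad U=\frac{M_3}3-\frac{M_1}{12}.
\end{equation}
For $k\in\mathbb Z$, with $u=\sin(t/2)$, we have
\[
|k|=\frac1{2\pi}\int_0^\pi\frac{1-\cos kt}{u^2}\dd t,\qquad
\frac23\bigl(|k|^3-|k|\bigr)=\frac1{2\pi}\int_0^\pi\frac{2k^2u^2-1+\cos kt}{u^4}\dd t .
\]
The first identity is Fej\'er's integral. In the second, both sides vanish for
$k=0,1$, and both have second difference $4|k|$ with respect to $k$. Multiply by
$J_k(x)^2$, sum over $k\in\mathbb Z$ and use \eqref{eq:addition}. With
$h(u)=1-J_0(2xu)\in[0,2]$ and $U=(M_3-M_1)/3+M_1/4$, we obtain
\[
M_1=\frac1{2\pi}\int_0^1\frac{h(u)\dd u}{u^2\sqrt{1-u^2}},\qquad
U=\frac1{4\pi}\int_0^1\frac{x^2u^2-(1-u^2/2)h(u)}{u^4\sqrt{1-u^2}}\dd u .
\]
On the other hand, \eqref{eq:mellin} gives
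\[
\frac x\pi=\frac1{2\pi}\int_0^\infty\frac{h(u)}{u^2}\dd u,\qquad
W(x)=\frac1{4\pi}\int_0^\infty\frac{x^2u^2-h(u)}{u^4}\dd u .
\]
Note that
\[
\int_0^1\Bigl(\frac1{\sqrt{1-u^2}}-1\Bigr)\frac{\dd u}{u^2}=1=\int_1^\infty\frac{\dd u}{u^2}.
\]
Since $0\le h\le2$, it follows that $M_1\le x/\pi+1/\pi$. It also follows that the
terms containing $x^2$ cancel in $U-W(x)$. Using $1-u^2/2\ge\sqrt{1-u^2}$, we get
\[
4\pi\bigl(U-W(x)\bigr)
=\int_1^\infty\frac{h(u)}{u^4}\dd u
-\int_0^1\Bigl(\frac{1-u^2/2}{\sqrt{1-u^2}}-1\Bigr)\frac{h(u)}{u^4}\dd u\le\frac23 .
\]
Now \eqref{eq:T} follows from \eqref{eq:TM}, because
$\frac1{6\pi}+\frac1\pi+\frac18<\frac12$.
\end{proof}

\section{P\'olya's inequality for the elastic ball}\label{sec:ball}

Define
\begin{equation}\label{eq:err}
\mathcal E(s)=\frac{2s}\pi+\frac{\sqrt{s^2+3}}4+\frac74 .
\end{equation}
Theorem~\ref{thm:main} rests on two estimates. The first bounds the excess of the
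radial and spheroidal modes. It is proved in Subsections~\ref{subsec:tree}
and~\ref{subsec:trace}.

\begin{proposition}\label{prop:sph}
For every $\Lambda>0$,
\[
n_{3/2}(p)+N_{\mathrm{sph}}\le W(s)+W(p)+\mathcal E(s).
\]
\end{proposition}

The second shows that the toroidal modes compensate for this excess. It is proved
in Subsection~\ref{subsec:tor}.

\begin{proposition}\label{prop:tor}
For every $s\ge6.98$,
\[
N_{\mathrm{tor}}(s)<W(s)-\mathcal E(s)-\frac1{10}(s-10)_+^2 .
\]
\end{proposition}

\subsection{The angular order as an eigenvalue}\label{subsec:tree}

Put
\[
\rho=\sqrt{s^2+p^2},\qquad\delta=\frac{s^2-p^2}{s^2+p^2}\in[0,1),
\]
and consider $L=L_p\oplus L_s$ on $\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$. Let
$\mathcal H$ be the closed subspace with orthonormal basis
\begin{equation}\label{eq:basis}
v_0=\frac{e_0\oplus e_0}{\sqrt2},\qquad v_1=\frac{se_1\oplus pe_1}\rho,\qquad
e_n\oplus0,\quad0\oplus e_n\quad(n\ge2).
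\end{equation}
Let $P$ be the orthogonal projection onto $\mathcal H$, and let
$K=P(L+\frac12)|_{\mathcal H}$. In the basis \eqref{eq:basis}, $K$ is a Jacobi
matrix on a tree: the vertex $v_1$ is joined to $v_0$ and to two infinite
branches. It is a bounded symmetric perturbation of the diagonal matrix with
entries $\frac12-n$. Hence $K$ is self-adjoint, has compact resolvent, and has
finitely many positive eigenvalues. Finally, let
\[
w=\frac\delta2v_0+\frac{(-p^2e_2)\oplus(s^2e_2)}{\sqrt2\,\rho^2}\in\mathcal H,
\qquad A\psi=K\psi+\langle w,\psi\rangle v_0 .
\]

\begin{lemma}\label{lem:tree}
Let $\nu\ge3/2$, and let $\Lambda$ be an eigenvalue of $q_\nu$ of multiplicity
$m$. Then $A$ has at least $m$ linearly independent eigenvectors with eigenvalue
$\nu+1/2$.
\end{lemma}

\begin{proof}
Take an eigenfunction \eqref{eq:fg}, and for $n\ge-1$ define
\[
\xi_n=sa\beta J_{\nu+n}(p),\qquad\eta_n=pb\alpha J_{\nu+n}(s).
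\]
By \eqref{eq:rec}, for $n\ge0$,
\begin{equation}\label{eq:rec2}
(\nu+n)\xi_n=\frac p2(\xi_{n-1}+\xi_{n+1}),\qquad
(\nu+n)\eta_n=\frac s2(\eta_{n-1}+\eta_{n+1}).
\end{equation}
The boundary condition $g(1)=0$ reads
\begin{equation}\label{eq:bc1}
p\xi_1=s\eta_1 .
\end{equation}
The condition $f(1)=0$ reads $(\nu-\frac12)p\xi_{-1}+(\nu+\frac12)s\eta_{-1}=0$.
By \eqref{eq:rec2} with $n=0$ and by \eqref{eq:bc1}, it becomes
\begin{equation}\label{eq:bc2}
(\nu-\tfrac12)\xi_0+(\nu+\tfrac12)\eta_0=p\xi_1 .
\end{equation}

Put $c=(\xi_0+\eta_0)/2$ and
\[
\psi=\Bigl(ce_0+\sum_{n\ge1}\xi_ne_n\Bigr)\oplus\Bigl(ce_0+\sum_{n\ge1}\eta_ne_n\Bigr).
\]
By \eqref{eq:bc1}, $\psi\in\mathcal H$. Its entries decay rapidly, so it lies in
the domain of $L$. We compute the components of $(L-\nu)\psi$ along the vectors
\eqref{eq:basis}. Those with $n\ge2$ vanish by \eqref{eq:rec2}. By \eqref{eq:rec2}
with $n=1$,
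\[
\langle v_1,(L-\nu)\psi\rangle
=\frac s\rho\cdot\frac p2(c-\xi_0)+\frac p\rho\cdot\frac s2(c-\eta_0)=0 .
\]
By \eqref{eq:bc1} and \eqref{eq:bc2},
\[
\sqrt2\,\langle v_0,(L-\nu)\psi\rangle=p\xi_1-\nu(\xi_0+\eta_0)=\frac{\eta_0-\xi_0}2 .
\]
Moreover, \eqref{eq:rec2} with $n=1$ and \eqref{eq:bc1} give
$p^2(\xi_0+\xi_2)=s^2(\eta_0+\eta_2)$. This can be written as
\[
\frac{\xi_0-\eta_0}2=\delta c+\frac{s^2\eta_2-p^2\xi_2}{\rho^2}
=\sqrt2\,\langle w,\psi\rangle .
\]
Hence $P(L-\nu)\psi=-\langle w,\psi\rangle v_0$, that is,
$A\psi=(\nu+\frac12)\psi$.

The linear map $(a,b)\mapsto\psi$ is injective, because $\alpha\beta\ne0$ and
$J_{\nu+n}(p)J_{\nu+n}(s)\ne0$ for large $n$. This proves the statement about
multiplicities.
\end{proof}

\subsection{A trace estimate for the spheroidal modes}\label{subsec:trace}

\begin{lemma}\label{lem:trace}
Let $\zeta_1,\dots,\zeta_m>0$ be eigenvalues of $A$ with linearly independent
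eigenvectors. Then
\[
\sum_{k=1}^m\zeta_k^2\le W(s)+W(p)+\mathcal E(s).
\]
\end{lemma}

\begin{proof}
We first remove the rank-one term. Apply the Gram--Schmidt process to the
eigenvectors. This gives orthonormal vectors $\phi_1,\dots,\phi_m$ on whose span
$A$ is triangular, so $\langle\phi_k,A\phi_k\rangle=\zeta_k$. Put
\[
\Gamma=\sum_{k=1}^m\zeta_k\langle\phi_k,\cdot\rangle\phi_k,\qquad
V=\frac12\bigl(\langle w,\cdot\rangle v_0+\langle v_0,\cdot\rangle w\bigr).
\]
Since $K\le K_+$ and $\zeta_k>0$,
\[
\|\Gamma\|_{\HS}^2=\sum_k\zeta_k\langle\phi_k,(K+V)\phi_k\rangle
\le\Tr\bigl(\Gamma(K_++V)\bigr)\le\|\Gamma\|_{\HS}\|K_++V\|_{\HS},
\]
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Therefore
\begin{equation}\label{eq:three}
\sum_k\zeta_k^2\le\|K_+\|_{\HS}^2+2\langle w,K_+v_0\rangle+\|V\|_{\HS}^2 .
\end{equation}

We estimate the last two terms. Direct computation gives
\[
Kv_0=\frac12v_0+\frac{ps}{\sqrt2\,\rho}v_1,\qquad
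\|Kv_0\|^2=\frac{1+(1-\delta)s^2}4,\qquad\|w\|^2=\frac{1+2\delta^2}4 .
\]
Thus
\[
\|V\|_{\HS}^2=\frac{\|w\|^2+\langle w,v_0\rangle^2}2=\frac{1+3\delta^2}8\le\frac12 .
\]
We have $2K_+=K+|K|$ and
$(1+2\delta^2)(1-\delta)=1-\delta(1-2\delta+2\delta^2)\le1$. Hence
\[
2\langle w,K_+v_0\rangle\le\langle w,Kv_0\rangle+\|w\|\,\|Kv_0\|
\le\frac14+\frac{\sqrt{s^2+3}}4 .
\]

For the first term we use Berezin's argument \cite{Berezin}. If
$\phi\in\mathcal H$ is a normalized eigenvector of $K$ with eigenvalue $\kappa>0$,
then
\[
\kappa=\langle\phi,(L+\tfrac12)\phi\rangle\le\|(L+\tfrac12)_+\phi\| .
\]
So $\|K_+\|_{\HS}^2\le\|(L+\frac12)_+P\|_{\HS}^2$. We evaluate the right side in
the basis \eqref{eq:basis}, using $s^2/\rho^2=(1+\delta)/2$ and
$p^2/\rho^2=(1-\delta)/2$. This gives
\begin{align*}
\|K_+\|_{\HS}^2
&\le\frac{B_0(p)+B_0(s)}2+\frac{1+\delta}2B_1(p)+\frac{1-\delta}2B_1(s)
+\sum_{n\ge2}\bigl(B_n(p)+B_n(s)\bigr)\\
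&=T(p)+T(s)-\frac\delta2\bigl(B_1(s)-B_1(p)\bigr).
\end{align*}
Since $p\le s$, Lemma~\ref{lem:sums} bounds this by $W(p)+W(s)+2s/\pi+1$.
Substituting the three estimates into \eqref{eq:three} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sph}]
Let $m$ be the number of indices $k$ such that $E_k(\nu)\le\Lambda$ for some
$\nu\ge3/2$. It is finite. For $1\le k\le m$ put
\[
z_k=\max\{\nu\ge3/2:E_k(\nu)\le\Lambda\}.
\]
The function $E_k$ is continuous and tends to infinity, so the maximum exists and
$E_k(z_k)=\Lambda$. If several of the $z_k$ coincide, then $\Lambda$ has at least
that multiplicity as an eigenvalue of $q_{z_k}$. By Lemma~\ref{lem:tree}, the
numbers $\zeta_k=z_k+1/2$ are eigenvalues of $A$ with linearly independent
eigenvectors.

If $E_k(\ell+\frac12)\le\Lambda$, then $k\le m$ and $\ell+1\le\zeta_k$. Hence
\[
N_{\mathrm{sph}}\le\sum_{k=1}^m\ \sum_{1\le\ell\le\zeta_k-1}(2\ell+1)
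\le\sum_{k=1}^m\zeta_k^2-m .
\]
The upper bound in \eqref{eq:sandwich} with $\nu=3/2$ and $g=0$ shows that
$m\ge n_{1/2}(p)\ge n_{3/2}(p)$. The proposition now follows from
Lemma~\ref{lem:trace}.
\end{proof}

\subsection{The deficit of the toroidal modes}\label{subsec:tor}

\begin{proof}[Proof of Proposition~\ref{prop:tor}]
Suppose first that $6.98\le s\le10$. We have $\mathcal E'\le2/\pi+1/4<0.89$, so
$W-\mathcal E$ is increasing in this range. By \eqref{eq:table}, on each of the
following intervals $N_{\mathrm{tor}}$ is at most the number in the second row.
The third row is a lower bound for $W-\mathcal E$ at the left endpoint.
\[
\begin{array}{c|ccccc}
s&[6.98,7.72]&[7.72,8.18]&[8.18,9.09]&[9.09,9.35]&[9.35,10]\\ \hline
N_{\mathrm{tor}}&15&18&27&32&43\\
W-\mathcal E&16&23&29&43&47
\end{array}
\]
This proves the claim for $s\le10$.

Now let $s\ge10$. The function $\Theta_s$ is convex and strictly decreasing on
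$[0,s]$, with $\Theta_s(0)=s/\pi$ and $\Theta_s'(0)=-1/2$. Let
$y:[0,s/\pi]\to[0,s]$ be its inverse, extended by zero to $[0,\infty)$. Then $y$
is convex and nonincreasing. Put
\[
\chi(\nu)=\bigl((\nu+\tfrac12)^2-1\bigr)_+,\qquad\nu\ge0 .
\]
This function is convex and nondecreasing, so $\chi\circ y$ is convex.

If $n_{\ell+1/2}(s)\ge j\ge1$, then $\ell+\frac12\le y(j-\frac14)$ by
Proposition~\ref{prop:phase}. Summing first over $\ell$, and then applying
Jensen's inequality on the intervals $[j-\frac34,j+\frac14]$ and $[0,\frac14]$,
we obtain
\begin{equation}\label{eq:tor1}
N_{\mathrm{tor}}(s)\le\sum_{j\ge1}\chi\bigl(y(j-\tfrac14)\bigr)
\le\int_{1/4}^\infty\chi(y(\sigma))\dd\sigma
\le\int_0^\infty\chi(y(\sigma))\dd\sigma-\frac14\chi\bigl(y(\tfrac18)\bigr).
\end{equation}
We have $\int_0^s2\nu\Theta_s\dd\nu=W(s)$, $\int_0^s\Theta_s\dd\nu=s^2/8$ and
$\Theta_s(\nu)\ge s/\pi-\nu/2$. Hence, by Fubini's theorem,
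\begin{equation}\label{eq:tor2}
\int_0^\infty\chi(y(\sigma))\dd\sigma=\int_{1/2}^s(2\nu+1)\Theta_s(\nu)\dd\nu
\le W(s)+\frac{s^2}8-\frac{3s}{4\pi}+\frac5{48}.
\end{equation}
The inequality $\arccos u\ge\sqrt{2(1-u)}$ gives
$\Theta_s(\nu)\ge\frac{2\sqrt2}{3\pi}s^{-1/2}(s-\nu)^{3/2}$. Therefore
\[
y(\tfrac18)\ge s-\Bigl(\frac{9\pi^2s}{512}\Bigr)^{1/3}\ge s-0.56\,s^{1/3}.
\]
Write $s=10+t$ with $t\ge0$. By concavity, $0.56\,s^{1/3}\le1.21+0.05t$, so
$y(\frac18)+\frac12\ge9.29+0.95t$. Now \eqref{eq:tor1} and \eqref{eq:tor2} yield
\begin{align*}
W(s)-N_{\mathrm{tor}}(s)
&\ge\frac{(9.29+0.95t)^2-1}4-\frac{(10+t)^2}8+\frac{3(10+t)}{4\pi}-\frac5{48}\\
&\ge11.1+2.1t+0.1t^2 .
\end{align*}
Since $\mathcal E(10)<10.66$, we have $\mathcal E(s)<10.66+0.89t$. This completes
the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
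By scaling and \eqref{eq:weyl-ball}, inequality \eqref{eq:main} is equivalent to
\[
N_B(\Lambda)<2W(s)+W(p)-\frac1{10}(s-10)_+^2 .
\]
For $s\ge6.98$ this follows from \eqref{eq:decomp} by adding the estimates of
Propositions~\ref{prop:sph} and~\ref{prop:tor}.

Let $s<6.98$. By \eqref{eq:range} and \eqref{eq:form},
$Q[u]\ge\mu\int_B|\nabla u|^2$. Comparison with three copies of the scalar
Dirichlet Laplacian gives
\[
N_B(\Lambda)\le3\sum_{\ell\ge0}(2\ell+1)\,n_{\ell+1/2}(s).
\]
By \eqref{eq:table}, the right side vanishes for $s<\pi$, and in the present range
it jumps only at the first four zeros of the list. There it takes the values $3$,
$12$, $27$ and $30$. On the other hand,
\[
2W(\pi)>4.3,\quad2W(4.493)>12.8,\quad2W(5.763)>27.07,\quad2W(2\pi)>35 .
\]
Hence $N_B(\Lambda)<2W(s)$, and \eqref{eq:main} is proved.

Taking $\Lambda=\Lambda_k(B_R)$ gives \eqref{eq:main-eig}. By \eqref{eq:weyl}, the
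constant $C_{\lambda,\mu}$ cannot be decreased.
\end{proof}

\begin{corollary}\label{cor:tiles}
Assume \eqref{eq:range}. Suppose that $\Omega\subset\mathbb R^3$ is a finite
disjoint union of balls, or that finitely many disjoint congruent copies of the
open set $\Omega$ fill a ball up to a set of measure zero. Then
$N_\Omega(\Lambda)<C_{\lambda,\mu}|\Omega|\Lambda^{3/2}$ for every $\Lambda>0$.
\end{corollary}

\begin{proof}
In the first case both the counting functions and the volumes add. In the second
case, let $q$ be the number of copies and let $B_R$ be the ball containing them.
The form $Q$ is invariant under isometries acting on vector fields, so all copies
have the same spectrum. Extension by zero and the min--max principle give
$qN_\Omega(\Lambda)\le N_{B_R}(\Lambda)$. It remains to apply
Theorem~\ref{thm:main} and to use $|B_R|=q|\Omega|$.
\end{proof}

The second case includes half balls, octants, and spherical wedges of angle
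$2\pi/q$.

\begin{corollary}\label{cor:debye}
Assume \eqref{eq:range}, and let $\omega_k=\sqrt{\Lambda_k(B_R)}$. In units in
which $\hbar=k_B=1$, the heat capacity of the clamped ball at any temperature
$T>0$ satisfies
\[
\sum_{k\ge1}\left(\frac{\omega_k/2T}{\sinh(\omega_k/2T)}\right)^2
<\frac{2\pi^2}{15}|B_R|
\left(\frac2{\mu^{3/2}}+\frac1{(\lambda+2\mu)^{3/2}}\right)T^3 .
\]
\end{corollary}

\begin{proof}
The function $\varphi(x)=(x/2)^2/\sinh^2(x/2)$ is strictly decreasing on
$(0,\infty)$ and decays exponentially. By Theorem~\ref{thm:main}, the left side
equals
\[
-\int_0^\infty\varphi'(x)N_{B_R}(T^2x^2)\dd x
<3C_{\lambda,\mu}|B_R|T^3\int_0^\infty x^2\varphi(x)\dd x .
\]
The last integral is $4\pi^4/15$, which gives the claim.
\end{proof}

\end{document}
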